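\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dg}{^{\circ}}

\title{Four directions illuminate every body of constant width in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lassak and Weissbach showed that every three-dimensional body of constant width
can be illuminated by six directions, and it has been conjectured that four
suffice. We prove this conjecture. Equivalently, every such body can be covered
by four smaller positive homothetic copies of itself.
\end{abstract}

\keywords{Illumination, constant width, ball polyhedron, duality, Borsuk's problem.}
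\subjclass[2020]{52A15, 52C17, 52A30}
\maketitle

\section{Introduction}

For a set $X\subset\R^3$, let $\B[X]$ be the intersection of the closed unit
balls centered at the points of $X$. If $X$ is finite and $\B[X]$ has interior
points, then $\B[X]$ is a \emph{ball polyhedron}. A convex body $K$ is of
\emph{constant width} $1$ if any two of its parallel supporting planes are at
distance $1$. This happens exactly when $K=\B[K]$. We refer to \cite{MMO} for the
basic properties of these bodies.

A direction \emph{illuminates} a boundary point $z$ of a convex body $K$ if the
ray from $z$ in this direction meets the interior of $K$. The \emph{illumination
number} $I(K)$ is the least number of directions such that each boundary point is
illuminated by one of them. It is also the least number of smaller positive
homothets of $K$ that cover $K$, see \cite{BK}. In $\R^3$ we always have
$I(K)\geq4$, with equality if $K$ is smooth. The difficulty lies in the singular
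points. For bodies of constant width these can be arranged in a great variety of
ways, as Dam\'asdi's description \cite{Dam} of the skeletons of Reuleaux
polyhedra shows.

Lassak \cite{Las} and Weissbach \cite{Wei} proved that $I(K)\leq6$ for every body
of constant width in $\R^3$. In \cite{BLNP}, this bound was extended to $\B[X]$
for every $X$ of diameter at most $1$. We know of no improvement on it. For higher
dimensions, see \cite{Sch} and \cite{BPR}. It has been conjectured that the right
value for three-dimensional bodies of constant width is $4$, see \cite{Las} and
the survey \cite{BK}. Our main result confirms this.

\begin{thm}\label{thm:main}
Every convex body of constant width in $\R^3$ has illumination number $4$.
\end{thm}

A related result is the Steinitz-type theorem for ball polyhedra of Almohammad,
L\'angi and Nasz\'odi \cite{ALN}. Its proof exchanges a vertex of degree three (a
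$Y$) for a triangular face (a $\Delta$), and uses the duality of ball polyhedra
from \cite{BN} to turn statements about one into statements about the other. We
do not need the graph reductions of \cite{ALN}, but we apply a similar passage from
vertices to faces to a body of constant width, which is its own dual. A point that
our directions fail to illuminate is a vertex with three widely spread normals,
and its dual face contains a triangle of points at distance $1$ from it. We choose
the directions by means of a longest $Y$ in the body. Its length rules out such
triangles near its plane. Away from the plane, duality shows that bad vertices
cannot occur on both sides. Self-duality is essential here, and we do not obtain
the bound $4$ for the more general bodies $\B[X]$ of \cite{BLNP}.

The paper is organized as follows. Section~\ref{sec:prelim} collects what we need
on duality and on longest $Y$'s. In Section~\ref{sec:main}, we state
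Theorem~\ref{thm:directions}, which specifies the four directions, and derive
Theorem~\ref{thm:main} from it. Section~\ref{sec:proof} contains the proof of
Theorem~\ref{thm:directions}.

\section{Preliminaries}\label{sec:prelim}

From now on, $K\subset\R^3$ is a body of constant width $1$. In particular, its
diameter is $1$. Angles are written in degrees, but they are measured in radians
in derivatives and in comparisons with other numbers. Decimal bounds are rounded
in the safe direction.

\subsection{Normal cones and their dual faces}

For $z\in\bd K$, let $N(z)$ be the set of outer unit normals of $K$ at $z$. It is
well known \cite{MMO} that
\begin{equation}\label{eq:dual}
z-u\in K\qquad\text{for every }u\in N(z).
\end{equation}
The set $z-N(z)$ is the \emph{face dual to $z$}. By \eqref{eq:dual}, any two
vectors of $N(z)$ make an angle of at most $60\dg$. Thus $N(z)$ is a compact,
spherically convex set. For a vector $p\neq0$, we write $H(p)$ for the open
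hemisphere $\{u:|u|=1,\ \ip up>0\}$. The direction $-p$ illuminates $z$ if and
only if $N(z)\subset H(p)$, cf.\ \cite{Sch}.

\begin{lem}\label{lem:twocones}
Let $v,v'\in\bd K$, and put $t=v-v'$, $N=N(v)$ and $W=-N(v')$. Then
\begin{equation}\label{eq:twocones}
|t|\leq1,\qquad\text{and}\qquad |u+w-t|\leq1\quad\text{for all }u\in N,\ w\in W.
\end{equation}
If neither $N$ nor $W$ is a single point, then their relative interiors are
disjoint.
\end{lem}

\begin{proof}
The points $v$, $v'$, $v-u$ and $v'+w$ are in $K$, which gives
\eqref{eq:twocones}. Let $q\in N\cap W$. Then $|t|\leq1$ and $|2q-t|\leq1$, so
$t=q$, and \eqref{eq:twocones} becomes $\ip{u-q}{w-q}\leq0$. Fix
$w\in W\setminus\{q\}$, and let $w_0=w-\ip wq q$. Then $\ip q{w_0}=0$, while
\[
\ip u{w_0}\leq-(1-\ip uq)(1-\ip wq)<0\qquad\text{for all }u\in N\setminus\{q\}.
\]
Hence $q$ is not in the relative interior of $N$.
\end{proof}

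\subsection{Maximal tripods}

A \emph{tripod} is a triple of unit vectors with sum zero. Let $M$ be the maximum
of $\sum_{j=1}^3\ip{x_j}{e_j}$ over all tripods $e_1,e_2,e_3$ and all points
$x_1,x_2,x_3\in K$. If the $x_j$ form a triangle with angles less than $120\dg$,
then the maximum over tripods is the length of the shortest $Y$ joining them. This
is the classical dual form of the Fermat--Torricelli problem, which motivates the
definition but is not needed below.

Fix $e_j$ and $x_j$ for which $M$ is attained, and a unit vector $n$ orthogonal to
the $e_j$. Note that $e_j\in N(x_j)$. We call $\ip xn$ the \emph{height} of $x$,
and we call vectors of height zero \emph{horizontal}.

\begin{lem}\label{lem:tripod}
We have $3/2\leq M\leq\sqrt3$, and the points $x_1,x_2,x_3$ have the same height.
If two vectors of some $N(z)$ make an angle $\varphi$, then
\begin{equation}\label{eq:lower}
M\geq2\cos(60\dg-\varphi/2)=\sqrt3\sin(\varphi/2)+\cos(\varphi/2).
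\end{equation}
\end{lem}

\begin{proof}
The values of the support function of $K$ at the six vectors $\pm e_j$ add up to
$3$, so $M\geq3/2$. Furthermore,
$M=\frac13\sum_{i<j}\ip{x_i-x_j}{e_i-e_j}\leq\sqrt3$.

Over all rotations $R$, the sum $\sum\ip{x_j}{Re_j}$ is maximal at the identity.
Differentiating, we get $\sum e_j\times x_j=0$. The horizontal component of this
equation gives $\sum\ip{x_j}ne_j=0$, so the three heights are equal.

Let $u,u'\in N(z)$ make an angle $\varphi$. Choose unit vectors $g,g'$ at an angle
of $120\dg$ such that $\ip ug=\ip{u'}{g'}=\cos(60\dg-\varphi/2)$. The tripod
$g+g',-g,-g'$ and the points $z,z-u,z-u'$ yield \eqref{eq:lower}.
\end{proof}

We translate $K$ so that the $x_j$ have height $0$. We may relabel the tripod at
will. Once $e_1$ is chosen, we denote the other two vectors by $e_+,e_-$, and their
points by $x_+,x_-$. In the horizontal plane, we use orthonormal coordinates in
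which
\[
e_1=(-1,0),\qquad e_\pm=\bigl(1/2,\pm\sqrt3/2\bigr).
\]
The next lemma bounds $M$ from above in terms of a vertex and its dual face.

\begin{lem}\label{lem:upper}
Let $z\in\bd K$ have height $\zeta$, and let $u,u'\in N(z)$ have heights $h,h'$.
Then
\begin{equation}\label{eq:upper}
M\leq\sqrt{1-\zeta^2}+\sqrt{1-(h-\zeta)^2}+\sqrt{1-(h'-\zeta)^2}
-\ip u{e_+}-\ip{u'}{e_-}.
\end{equation}
If $N(z)$ contains a horizontal vector $u_0$ at angle $\alpha$ from $-e_1$, then
$|\zeta|\leq\sin(\alpha/2)$.
\end{lem}

\begin{proof}
The vectors $x_1-z$, $x_+-(z-u)$ and $x_--(z-u')$ have length at most $1$, and
their heights are $-\zeta$, $h-\zeta$ and $h'-\zeta$. So the lengths of their
horizontal parts are at most the three square roots in \eqref{eq:upper}. Taking
inner products with $e_1,e_+,e_-$, respectively, and adding, we obtain
\eqref{eq:upper}.

The vectors $z-x_1$ and $(z-u_0)-(x_1-e_1)$ have length at most $1$ and height
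$\zeta$. Their difference is $u_0-e_1$, which has length $2\cos(\alpha/2)$. Hence
$2\cos(\alpha/2)\leq2\sqrt{1-\zeta^2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We prove the following more precise statement.

\begin{thm}\label{thm:directions}
Let $e_1,e_2,e_3$ and $n$ be as above. At least one of the two quadruples
\[
\mathcal P=\bigl\{n,\ e_1-\tfrac n4,\ e_2-\tfrac n4,\ e_3-\tfrac n4\bigr\},\qquad
\mathcal P'=\bigl\{-n,\ e_1+\tfrac n4,\ e_2+\tfrac n4,\ e_3+\tfrac n4\bigr\}
\]
has the property that for every $z\in\bd K$, it contains a vector $p$ with
$N(z)\subset H(p)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The negatives of the vectors in this quadruple illuminate $K$, so $I(K)\leq4$.
Three open hemispheres never cover the sphere, so $I(K)\geq4$.
\end{proof}

Borsuk's conjecture is known to hold in $\R^3$, so the diameter graph of any
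compact set in $\R^3$ is $4$-colorable. Theorem~\ref{thm:directions} shows that
the colors can be certified by linear functionals.

\begin{cor}
Let $X\subset\R^3$ be a compact set of diameter $1$. There are four linear
functionals such that for every $x\in X$, one of them is greater at $x$ than at
every $y\in X$ with $|x-y|=1$.
\end{cor}

\begin{proof}
The set $X$ is contained in a body $K$ of constant width $1$, see \cite{MMO}. If
$x,y\in X$ and $|x-y|=1$, then $x\in\bd K$ and $x-y\in N(x)$. Now apply
Theorem~\ref{thm:directions}.
\end{proof}

\section{Proof of Theorem~\ref{thm:directions}}\label{sec:proof}

Set $H_j=H(e_j-n/4)$ and $H_j'=H(e_j+n/4)$. Reflecting $K$ in the horizontal plane
preserves the maximality of the tripod, and interchanges the roles of
$\mathcal P$ and $\mathcal P'$. Our first lemma deals with the normal cones that
meet the equator.

\begin{lem}\label{lem:equator}
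If $N(z)$ contains a horizontal vector, then $N(z)\subset H_j$ for some $j$.
\end{lem}

We call $v\in\bd K$ a \emph{lower obstacle} if $N(v)\subset H(-n)$ and $N(v)$ is
contained in none of $H_1,H_2,H_3$. Similarly, $v'$ is an \emph{upper obstacle} if
$N(v')\subset H(n)$ and $N(v')$ is contained in none of $H_1',H_2',H_3'$.

\begin{lem}\label{lem:poles}
The body $K$ cannot have both a lower and an upper obstacle.
\end{lem}

These lemmas imply Theorem~\ref{thm:directions}. Indeed, if $\mathcal P$ fails at
a point $z$, then $N(z)$ misses the equator by Lemma~\ref{lem:equator}. Being
connected and not contained in $H(n)$, it is contained in $H(-n)$. Thus $z$ is a
lower obstacle. By reflection, if $\mathcal P'$ fails at a point, then that point
is an upper obstacle. By Lemma~\ref{lem:poles}, they cannot both fail.

\subsection{Proof of Lemma~\ref{lem:equator}}

For $|h|\leq\sqrt3/2$, put
\[
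Q(h)=\sqrt{1-\tfrac{17}{16}h^2},\qquad
T(h,\zeta)=\sqrt{1-(h-\zeta)^2}-\tfrac{\sqrt3}2Q(h)+\tfrac h8 .
\]

\begin{claim}\label{claim:T}
\leavevmode
\begin{enumerate}
\item[\emph{I.}] If $0\leq\zeta\leq0.3$, then $T(h,\zeta)$ is increasing in $h$
on $[0,\sqrt3/2]$.
\item[\emph{II.}] If $0.078\leq\zeta\leq0.105$, then $f(\eta)=T(\sin\eta,\zeta)$
satisfies $f''+f>0.16$ on $[29\dg,60\dg]$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $h=\sin\eta$ and $r=\tan\eta$. The derivative in $h$ of the first term of
$T$ is at least $-r$. The derivative of the other two terms is
\[
\frac{17\sqrt3}{32}\cdot\frac r{\sqrt{1-r^2/16}}+\frac18\geq
0.92\,r\Bigl(1+\frac{r^2}{32}\Bigr)+\frac18>r,
\]
since $0.08r-0.028r^3<0.06$ for $r\geq0$. This proves I.

Let $S=\sqrt{1-(h-\zeta)^2}$. Direct differentiation gives
\[
f''+f=\frac{\zeta(2h-\zeta)+S^2\zeta(h-\zeta)}{S^3}+\frac{\sqrt3}{32\,Q(h)^3}.
\]
In the range of II, we have $h>0.484$, $S<0.93$ and $Q(h)<0.867$. Hence both
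fractions exceed $0.08$.
\end{proof}

Suppose that $N(z)$ contains a horizontal vector $u_0$, but is contained in no
$H_j$. We label the tripod so that $u_0=(\cos\alpha,\sin\alpha)$ with
$0\leq\alpha\leq60\dg$. Let $H_\pm=H(e_\pm-n/4)$, and let $\zeta$ be the height of
$z$. All vectors of $N(z)$ are within $60\dg$ of $u_0$, so their heights are at
most $\sqrt3/2$ in absolute value.

Since $u_0\in H_+$, the convex set $N(z)$ contains a vector $u_-$ on the boundary
circle of $H_+$. If its height is $h_-$, then
\[
u_-=\pm Q(h_-)\bigl(\tfrac{\sqrt3}2,-\tfrac12\bigr)+\tfrac14h_-e_++h_-n,
\]
and the sign is $+$ because $\ip{u_0}{u_-}\geq1/2$. Thus
\[
\ip{u_-}{e_-}=\tfrac{\sqrt3}2Q(h_-)-\tfrac18h_-,\qquad
\ip{u_0}{u_-}=c_\alpha(h_-),
\]
where
\[
c_\alpha(h)=Q(h)\cos(30\dg+\alpha)+\tfrac h4\sin(30\dg+\alpha).
\]
The function $c_\alpha(h)$ is decreasing in $\alpha$, as $h/(4Q(h))<\tan30\dg$. It
is concave in $h$, and by the Cauchy--Schwarz inequality,
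\begin{equation}\label{eq:cmax}
c_\alpha(h)^2\leq1-\tfrac{16}{17}\cos^2(60\dg-\alpha).
\end{equation}
Since $c_\alpha(h_-)\geq1/2$, it follows that $\alpha<33.3\dg$.

If $\alpha\leq12\dg$, then also $u_0\in H_-$. In the same way, we then find
$u_+\in N(z)$ on the boundary of $H_-$, of height $h_+$, with
$\ip{u_+}{e_+}=\frac{\sqrt3}2Q(h_+)-\frac18h_+$. We apply \eqref{eq:upper} to the
pairs $u_0,u_-$ and $u_+,u_-$, and obtain
\begin{align}
M&\leq2\sqrt{1-\zeta^2}+T(h_-,\zeta)-\cos(60\dg-\alpha),\label{eq:one}\\
M&\leq\sqrt{1-\zeta^2}+T(h_+,\zeta)+T(h_-,\zeta)
\qquad\text{if }\alpha\leq12\dg.\label{eq:two}
\end{align}
Replacing $h_\pm$ and $\zeta$ by their absolute values decreases neither the
right-hand sides nor $c_\alpha(h_-)$. So we may assume that \eqref{eq:one} and
\eqref{eq:two} hold with
\[
h_\pm\geq0,\qquad0\leq\zeta\leq\sin(\alpha/2),\qquad
\ip{u_0}{u_-}\leq c_\alpha(h_-),
\]
where the bound on $\zeta$ comes from Lemma~\ref{lem:upper}. We distinguish two
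cases.

\medskip
\emph{First}, assume that $\alpha\geq12\dg$. Let $\sigma=\sin6\dg$ and
$F(h,\zeta)=2\sqrt{1-\zeta^2}+T(h,\zeta)$. Take any $h\in[0.39,\sqrt3/2]$ with
$h\geq h_-$. The derivative of $F(h,\cdot)$ is positive on $[0,\sigma]$, and is
less than $1.2$ on $[\sigma,0.3]$. Since $\zeta-\sigma\leq(\alpha-12\dg)/2$,
Claim~\ref{claim:T} gives
\[
F(h_-,\zeta)\leq F(h,\sigma)+0.6(\alpha-12\dg).
\]
On the other hand, $\cos(60\dg-\alpha)-\cos48\dg\geq0.6(\alpha-12\dg)$. Indeed, the
left-hand side is concave, and the inequality holds at $\alpha=12\dg$ and at
$\alpha=33.3\dg$. Hence \eqref{eq:one} yields
\[
M\leq U(h):=F(h,\sigma)-\cos48\dg.
\]

For a lower bound, note that $\ip{u_0}{u_-}\leq c_{12\dg}(h_-)$. Thus, by
\eqref{eq:lower},
\[
M\geq L(h_-),\qquad\text{where}\quad
L(h)=\sqrt{\tfrac32\bigl(1-c_{12\dg}(h)\bigr)}+\sqrt{\tfrac12\bigl(1+c_{12\dg}(h)\bigr)}.
\]
By \eqref{eq:cmax}, we have $c_{12\dg}<0.7607$, so $L>1.537$ throughout. The
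maximum of $c_{12\dg}$ is attained at some $h<0.21$, so $L$ is increasing on
$[0.39,\sqrt3/2]$. In the following table, $L$ is bounded from below on each
interval by these two observations, and $U$ is evaluated at the right endpoint.
\[
\begin{array}{c|c|c}
\text{range of }h_-&M>&M<\\ \hline
{[0,\,0.39]}&1.537&1.535\\
{[0.39,\,0.46]}&1.551&1.550\\
{[0.46,\,0.52]}&1.565&1.564\\
{[0.52,\,0.58]}&1.580&1.578\\
{[0.58,\,0.65]}&1.598&1.597\\
{[0.65,\,0.73]}&1.624&1.622\\
{[0.73,\,0.82]}&1.660&1.659\\
{[0.82,\,\sqrt3/2]}&1.711&1.687
\end{array}
\]
Each row is a contradiction.

\medskip
\emph{Second}, assume that $\alpha\leq12\dg$. By Lemma~\ref{lem:tripod}, we can
write $M=2\cos(60\dg-\ell/2)$ with $37\dg<\ell\leq60\dg$. By \eqref{eq:lower}, any
two vectors of $N(z)$ make an angle of at most $\ell$. As $u_0$ is horizontal,
$h_\pm\leq\sin\ell$.

If $\alpha\geq9\dg$ and $\ell\leq45\dg$, then we even have $h_-\leq\sin\eta$, where
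$\eta=\ell-8\dg$. Indeed, $c_{9\dg}$ is decreasing on $[0.2,\sqrt3/2]$, and
$29\dg<\eta\leq37\dg$. So $h_->\sin\eta$ would give
\[
\cos\ell\leq c_{9\dg}(\sin\eta)
=\cos\eta\,\cos\bigl(39\dg-\arcsin(\tfrac14\tan\eta)\bigr)
\leq0.882\cos\eta\leq0.882\cdot1.13\cos\ell,
\]
which is impossible.

Therefore, for the parameters $\alpha_1,\omega,J$ in one of the rows of the table
below, we have $\alpha\leq\alpha_1$, $\ell\in J$ and $h_-\leq\sin(\ell-\omega)$.
For this row, put $\sigma=\sin(\alpha_1/2)$ and
\[
D(\lambda)=\cos(\alpha_1/2)+T(\sin\lambda,\sigma)+T(\sin(\lambda-\omega),\sigma)
-2\cos(60\dg-\lambda/2).
\]
In \eqref{eq:two}, we first increase $h_+$ and $h_-$ to $\sin\ell$ and
$\sin(\ell-\omega)$, using Claim~\ref{claim:T}. Both numbers exceed $0.48$, so the
resulting expression is increasing in $\zeta\in[0,\sigma]$. It follows that
$D(\ell)\geq0$. However, $D$ is negative at the endpoints of $J$:
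\[
\begin{array}{c|c|c|c|c}
\alpha_1&\omega&J&D(\min J)<&D(\max J)<\\ \hline
9\dg&0&[37\dg,60\dg]&-0.004&-0.06\\
12\dg&0&[45\dg,60\dg]&-0.005&-0.005\\
12\dg&8\dg&[37\dg,45\dg]&-0.004&-0.03
\end{array}
\]
Moreover, by Claim~\ref{claim:T}, on $J$ we have
\[
D''+D>\cos6\dg+2\cdot0.16-\tfrac32\cos30\dg>0.
\]
By Sturm comparison, $D$ is at most the function $A\cos\lambda+B\sin\lambda$ that
agrees with it at the endpoints of $J$. This function is negative on $J$, since
$J$ is shorter than $180\dg$. Thus $D(\ell)<0$, and this contradiction proves
Lemma~\ref{lem:equator}.

\subsection{Proof of Lemma~\ref{lem:poles}}

Suppose that $v$ is a lower obstacle and $v'$ is an upper obstacle. Let $N$, $W$
and $t$ be as in Lemma~\ref{lem:twocones}. We use coordinates $(X,Y,Z)$, where
$X,Y$ are the horizontal coordinates and $Z$ is the \emph{negative} of the height.
Both $N$ and $W$ lie in $\{Z>0\}$. We identify them with compact convex sets in the
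plane by the central projection $(x,y)=(X/Z,Y/Z)$. Then, for every $j$,
\begin{equation}\label{eq:meets}
N\text{ meets }\bigl\{\ip\cdot{e_j}\leq-\tfrac14\bigr\},\qquad
W\text{ meets }\bigl\{\ip\cdot{e_j}\geq\tfrac14\bigr\}.
\end{equation}
Reflecting $K$ in the horizontal plane replaces the pair of planar sets $(N,W)$ by
$(-W,-N)$.

Let $o=(-1,0,2)/\sqrt5$ and $o'=(2,0,1)/\sqrt5$, and let $\gamma$ be the acute angle
with $\tan^2\gamma=5/12$. The two rays $\pm\sqrt3y=x+\frac12>0$ start at the
projection of $o$. The unit vector on such a ray at angular distance $\theta$ from
$o$ is
\begin{equation}\label{eq:ray}
\cos\theta\cdot o+\sin\theta\cdot\bigl(\cos\gamma\cdot o'\pm\sin\gamma\cdot(0,1,0)\bigr),
\qquad0<\theta<113\dg.
\end{equation}
For this point, the number $a=2x+1$ satisfies
\begin{equation}\label{eq:a}
\frac1a=\frac15+\frac2{5\cos\gamma}\cot\theta .
\end{equation}
In particular, $a$ increases with $\theta$.

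\begin{claim}\label{claim:lune}
If $N$ contains points $u_+$ and $u_-$ of the two rays, with parameters
$\theta_+$ and $\theta_-$, then $\theta_++\theta_-<109\dg$ and
$\theta_\pm<71\dg$. The same holds for the planar set $-W$.
\end{claim}

\begin{proof}
By reflection, it suffices to consider $N$. Write
$\theta_\pm=\Theta\pm\varepsilon$, and let $(X_\pm,Y_\pm,Z_\pm)$ be the coordinates
of the unit vectors $u_\pm$. Let $\delta$ be the $Z$-coordinate of $v$. We apply
\eqref{eq:upper} to $v$ and $u_+,u_-$, together with the estimates
\[
\sqrt{1-\delta^2}\leq\frac{\sqrt5}2-\frac\delta2,\qquad
\sqrt{1-(Z_\pm-\delta)^2}\leq\frac{\sqrt{17}}4-\frac{Z_\pm-\delta}4 .
\]
Since $\ip{u_\pm}{e_\pm}+Z_\pm/4=\sqrt3\,|Y_\pm|=\sqrt{15/17}\,\sin\theta_\pm$, we
obtain
\begin{equation}\label{eq:luneupper}
M+2\sqrt{15/17}\,\sin\Theta\cos\varepsilon\leq\frac{\sqrt5+\sqrt{17}}2<3.18 .
\end{equation}
Let $s=|u_+-u_-|/2$. By \eqref{eq:ray} and \eqref{eq:lower},
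\begin{equation}\label{eq:s}
s^2=\frac{5\sin^2\Theta+12\sin^2\varepsilon}{17}\leq\frac14,\qquad
M\geq\sqrt3\,s+\sqrt{1-s^2}.
\end{equation}

Suppose that $\Theta\geq\Theta_0=54.5\dg$. Then $\sin\Theta\geq\sin\Theta_0$. Put
$q=\sin^2\varepsilon$ and $s_0^2=(5\sin^2\Theta_0+12q)/17\leq s^2$. The left-hand
side of \eqref{eq:luneupper} is at least
\[
\sqrt3\,s_0+\sqrt{1-s_0^2}+2\sqrt{15/17}\,\sin\Theta_0\sqrt{1-q}.
\]
This is a concave function of $q$, which ranges from $0$ to the value
$q\approx0.078$ where $s_0=1/2$. At the two endpoints, the function exceeds $3.191$
and $3.2$, respectively. This contradicts \eqref{eq:luneupper}, so
$\Theta<54.5\dg$.

If one of $\theta_\pm$ is at least $71\dg$, then $\Theta>35.5\dg$ and
$71\dg-\Theta\leq|\varepsilon|<\Theta$. The function
$5\sin^2\Theta+12\sin^2(71\dg-\Theta)$ is decreasing on $[35.5\dg,54.5\dg]$, and it
exceeds $4.28$ at $54.5\dg$. This contradicts \eqref{eq:s}.
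\end{proof}

The next claim locates $t$ from a single pair of normals.

\begin{claim}\label{claim:pair}
Let
\[
u=(\cos\beta\sin\chi,\sin\beta,\cos\beta\cos\chi)\in N,\qquad
w=(\cos\beta'\sin\chi',\sin\beta',\cos\beta'\cos\chi')\in W,
\]
where $0<\beta,\beta'\leq\gamma$, and $\psi=\chi-\chi'$ satisfies
$|\psi|\leq90\dg$. Put $\tau=\tan\beta\tan\beta'$. If
\begin{equation}\label{eq:good}
2\tau(1+\cos\psi+2\tau)>\sin^2\psi,
\end{equation}
then the $Y$-coordinate of $t$ is positive. In particular, this is the case if
$\sqrt\tau>|\psi|/2$.
\end{claim}

\begin{proof}
Assume that the $Y$-coordinate of $t$ is not positive. Let $P=u+w$, and let
$\hat P$ be its projection to the $XZ$-plane. Then
$|\hat P|^2\geq2\cos^2\gamma>1$. By \eqref{eq:twocones},
\[
|P|^2\leq2\ip Pt+1-|t|^2\leq2|\hat P||t|+1-|t|^2\leq2|\hat P|,
\]
that is, $1+\ip uw\leq|\hat P|$. Squaring, we get
$\ip uw^2+(\sin\beta+\sin\beta')^2\leq1$. Substituting
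$\ip uw=\cos\beta\cos\beta'\cos\psi+\sin\beta\sin\beta'$ and dividing by
$\cos^2\beta\cos^2\beta'$ turns this into
\[
2\tau\,(\sec\beta\sec\beta'+\cos\psi+\tau)\leq\sin^2\psi .
\]
Since $\sec\beta\sec\beta'\geq1+\tau$, this contradicts \eqref{eq:good}. Finally,
$\sqrt\tau>|\psi|/2$ implies $2\tau>1-\cos\psi$, and hence \eqref{eq:good}.
\end{proof}

Now we can prove Lemma~\ref{lem:poles}. By \eqref{eq:meets}, neither $N$ nor $W$ is
a single point. So, by Lemma~\ref{lem:twocones}, they are weakly separated by a
line. Reflecting $K$ if necessary, we may assume that the origin is in the closed
half-plane containing $W$. We label the tripod so that the normal of the line
pointing towards $N$ is within $60\dg$ of $-e_1$. Then, for some $|\mu|\leq1$ and
$\rho\geq1$,
\begin{equation}\label{eq:sep}
N\subset\bigl\{x+\sqrt3\mu y\geq\tfrac{\rho-1}2\bigr\},\qquad
W\subset\bigl\{x+\sqrt3\mu y\leq\tfrac{\rho-1}2\bigr\}.
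\end{equation}

The set $N$ meets both half-planes $\pm\sqrt3y\geq x+\frac12$ by \eqref{eq:meets},
and it misses their intersection by \eqref{eq:sep}. Being convex, it contains a
point $u_\pm$ of each of the rays $\pm\sqrt3y=x+\frac12>0$. Let $\theta_\pm$ and
$a_\pm$ be the values of $\theta$ and $2x+1$ at these points. From \eqref{eq:sep},
we get $a_\pm(1\pm\mu)\geq\rho$. Hence $|\mu|<1$, and by \eqref{eq:a},
\begin{equation}\label{eq:rho}
\frac2\rho\geq\frac1{a_+}+\frac1{a_-}
=\frac25+\frac2{5\cos\gamma}(\cot\theta_++\cot\theta_-).
\end{equation}
By Claim~\ref{claim:lune} and the convexity of the cotangent, we have
$\cot\theta_++\cot\theta_->2\cot54.5\dg$, so $\rho<1.854$. Therefore $W$ misses the
intersection of the half-planes $\pm\sqrt3y\geq\frac12-x$. As it meets both of
them, it contains a point $w_\pm$ of each of the rays
$\pm\sqrt3y=\frac12-x>0$.

We show that Claim~\ref{claim:pair} applies to $u_+$ and $w_+$, whatever the sign
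of $\mu$. Let $a=a_+$, and let $b$ be the value of $1-2x$ at $w_+$. By
\eqref{eq:sep},
\begin{equation}\label{eq:ab}
a(1+\mu)\geq\rho,\qquad b(1-\mu)\geq2-\rho .
\end{equation}
Claim~\ref{claim:lune} and \eqref{eq:a} give $a,b<2.75$. With
$\chi_0=\arctan\frac12$, put
\[
A=\chi_0+\arctan\frac{a-1}2,\qquad B=\chi_0+\arctan\frac{b-1}2 .
\]
In the notation of Claim~\ref{claim:pair}, we have $\chi=A-\chi_0$ and
$\chi'=\chi_0-B$. Moreover, $\tan\beta=\tan\gamma\sin A$ and
$\tan\beta'=\tan\gamma\sin B$ by \eqref{eq:ray}. Thus
\[
\tau=\tfrac5{12}\sin A\sin B,\qquad\psi=A+B-2\chi_0 .
\]

Next, we bound $A$ and $B$. By \eqref{eq:ab}, we have $a>1/2$. By \eqref{eq:ab} and
the Cauchy--Schwarz inequality, $a+b\geq1+\sqrt{\rho(2-\rho)}>1.52$. Since
$\arctan$ is increasing and $1$-Lipschitz, it follows that $\psi>-0.24$. Hence
\begin{equation}\label{eq:box}
12.5\dg<A<67.8\dg,\qquad0<B<67.8\dg,\qquad A+B>39.3\dg,
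\end{equation}
and in particular $|\psi|<90\dg$. Furthermore, if $a\leq a_0$ with $a_0>1$, then
\eqref{eq:ab} gives
\[
b\geq\frac{2-\rho}{2-\rho/a_0},
\]
and the right-hand side is decreasing in $\rho$. If $a\geq2.55$, then
$\theta_+>68\dg$ by \eqref{eq:a}. In this case, Claim~\ref{claim:lune} yields
$\cot\theta_++\cot\theta_->\cot68\dg+\cot41\dg$, so $\rho<1.755$ by
\eqref{eq:rho}. We obtain the following bounds.
\[
\begin{array}{c|c|c|c|c}
\text{range of }a&\rho<&b>&\text{range of }A&B>\\ \hline
(0.5,\,1.6]&1.854&0.173&(12.5\dg,\,43.3\dg)&4\dg\\
{[1.6,\,2.55]}&1.854&0.114&(43.2\dg,\,64.4\dg)&2.6\dg\\
{[2.55,\,2.75)}&1.755&0.179&(64.3\dg,\,67.8\dg)&4.2\dg
\end{array}
\]

Assume that $A+B\leq111\dg$. By this table and \eqref{eq:box}, the point $(A,B)$
lies in the convex hull of the eight points listed below.
\[
\begin{array}{c|c|c}
(A,B)&\sqrt\tau>&|\psi|/2<\\ \hline
(12.5\dg,26.8\dg)&0.201&0.121\\
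(35.3\dg,4\dg)&0.129&0.121\\
(43.2\dg,2.6\dg)&0.113&0.065\\
(64.4\dg,2.6\dg)&0.130&0.122\\
(67.8\dg,4.2\dg)&0.168&0.165\\
(67.8\dg,43.2\dg),\ (43.2\dg,67.8\dg)&0.513&0.506\\
(12.5\dg,67.8\dg)&0.288&0.238
\end{array}
\]
As a function of $(A,B)$, the quantity $\sqrt\tau$ is concave, being a multiple of
the geometric mean of two positive concave functions, while $|\psi|/2$ is convex.
Hence $\sqrt\tau>|\psi|/2$ on the whole convex hull.

Assume that $A+B\geq111\dg$. Then $\psi>0$, and
$\tau\geq\frac5{12}\sin67.8\dg\sin43.2\dg>0.264$. If $\psi\leq75\dg$, then the
left-hand side of \eqref{eq:good} exceeds $0.94$, which is greater than
$\sin^275\dg$. If $\psi>75\dg$, then $A,B>60\dg$ and $\tau>5/16$, so the left-hand
side of \eqref{eq:good} exceeds $1$.

In every case, Claim~\ref{claim:pair} shows that the $Y$-coordinate of $t$ is
positive. Now interchange the labels $e_+$ and $e_-$. This changes the signs of $Y$
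and $\mu$, and the same argument, applied to $u_-$ and $w_-$, shows that the
original $Y$-coordinate of $t$ is negative. This contradiction proves
Lemma~\ref{lem:poles}, and with it Theorem~\ref{thm:directions}.

\end{document}
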